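\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Str}{\operatorname{Strip}}
\newcommand{\Pru}{\operatorname{Prune}}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\Can}{\mathfrak C}
\newcommand{\ot}{\otimes}
\newcommand{\sm}{\backslash}

\title{Quantitative coherence and the Dehn function\\ of Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In this paper, we prove that the Dehn function of Thompson's group $V$ is bounded above by $n^2\log n$. Since it is at least quadratic, its growth exponent is exactly $2$. The bound comes from a quantitative coherence theorem for associativity and commutativity: a loop of $n$ elementary moves between parenthesized words on $m$ letters has area $O(nm\log m)$. Our proof works with named letters and proceeds by reductions, which end in Guba's quadratic isoperimetric inequality for Thompson's group $F$. Finally, we show that the estimate $O(nm\log m)$ is optimal when $n\geq m\log m$, and that $V$ has linear filling length.
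\end{abstract}

\section*{Introduction}
A coherence theorem says that every closed chain of canonical isomorphisms can be tiled by copies of a few basic diagrams. For associativity and commutativity, counting the tiles leads to the Dehn functions of Thompson's groups $F\subset T\subset V$. These are the groups of rebracketings that allow, respectively, no permutations, cyclic permutations and all permutations of the letters (see \cite{cfp,deh}). Each of them contains $\mathbb Z^2$, and so has at least quadratic Dehn function. In \cite{guba1}, Guba gives the upper bounds $n^5$, $n^7$ and $n^{11}$ for the three groups. In \cite{guba2}, he shows that the Dehn function of $F$ is quadratic. In \cite{mig}, Migliorini proves the same for $T$. The problem has remained open for $V$, where the best upper bound known to us is $n^6$, obtained by combining \cite{guba1} with \cite{mig}.

In this paper, we determine the Dehn function $\delta_V$ of $V$ up to one logarithmic factor:
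$$n^2\preceq\delta_V(n)\preceq n^2\log n .$$
This settles the growth exponent of $\delta_V$. We do not decide whether $\delta_V$ is exactly quadratic. The upper bound is a special case of a bound with two parameters, the length $n$ of a loop and the number $m$ of letters that it rearranges. In that bound, we show that the logarithm cannot be removed.

The difficulty lies in the permutations. An element of $F$ that rebrackets $m$ letters has word length $O(m)$, whereas a typical permutation of $m$ letters has word length of order $m\log m$ (see \cite{birget,stt}). Filling a loop by comparing its prefixes with normal forms of that length would give $n^2\log^2 n$, even if every comparison had quadratic cost. We therefore use normal forms only for elements that cut the sequence of letters in a bounded number of places.

Our strategy resembles the coherence proof for categorified cyclic operads of Curien and Obradovi\'c \cite{co}. They work {\em non-skeletally}, referring to entries by names instead of positions. This lets them push the symmetries down to the leaves of a term, and then descend, by successive reductions, to the non-symmetric coherence theorem of Do\v sen and Petri\'c \cite{dp}. We follow them in reducing to the non-symmetric case; we also work with names, and keep track of the cost of each reduction. Names allow us to follow a subtree around a loop and to operate on it at all times at once. The part of the non-symmetric coherence theorem is played by Guba's theorem on $F$, on which \cite{mig} also relies.

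We make three reductions. The first brings loops with a bounded number of symmetries back to $F$. The second stores a sparse random family of subtrees in a balanced tree, so that a typical leaf comes to have logarithmic depth; the sampling is in the spirit of skip lists \cite{pugh}. The third removes the leaves one at a time, by a recursive subdivision of the loop of the kind that is customary for filling problems (see, for example, \cite{young}).

\paragraph{Layout.} In Section \ref{s1}, we recall the groups $F$ and $V$ and describe them by trees with named leaves. Section \ref{s2} contains the quantitative coherence theorem and its proof. In Section \ref{s3}, we prove the matching lower bound and determine the filling length of $V$.

\paragraph{Notation and conventions.} {\em About areas.} In a finitely presented group, a word is {\em null} if it represents the identity. Its {\em area} is the least number of conjugates of relators and of their inverses whose product is freely equal to it. The Dehn function $\delta(n)$ is the largest area of a null word of length at most $n$. We say that $u$ is rewritten to $v$ {\em at cost} $c$ if $\Area(uv^{-1})\leq c$. Costs add up, conjugation preserves area, and null words of bounded length have bounded area.\\[0.1cm]
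{\em About products and constants.} Groups act on the right, so that products are read from left to right. The constants hidden in $O(-)$ depend only on a fixed presentation of $V$. Those hidden in $O_k(-)$ may also depend on $k$.

\section{Thompson's groups}\label{s1}
We shall use two descriptions of the elements of $V$. The first refers to positions, and the second to names.

\subsection{The skeletal definition}
Let $\Can=\{0,1\}^{\mathbb N}$. The {\em cone} of a finite binary word $\alpha$ is the set $\alpha\Can$. A bijection $g$ of $\Can$ is {\em rigid} on this cone if there is a word $\alpha'$ such that $(\alpha\omega)g=\alpha'\omega$ for all $\omega\in\Can$.

\begin{defn}
The group $V$ consists of the bijections $g$ of $\Can$ for which $\Can$ has a finite partition into cones on which $g$ is rigid. The least number of cones in such a partition is the {\em size} $N(g)$. The subgroup $F$ consists of the elements that preserve the lexicographic order. \hfill$\square$
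\end{defn}

There are finitely many elements of each size. We write $\partial_\alpha g$ for the element that sends $\alpha\omega$ to $\alpha(\omega g)$ and fixes all points outside $\alpha\Can$. The map $\partial_\alpha$ is a homomorphism, and it preserves $F$.

Both groups are finitely presented, and their standard generators have size at most $4$ \cite{cfp}. We fix a finite presentation of $V$ on the generating set
$$\mathcal A=\{g\in V\mid g\neq 1,\ N(g)\leq 4\}.$$
A letter is {\em planar} if it represents an element of $F$, and a word is planar if all its letters are.

\begin{thm}\label{known} The following hold.
\begin{itemize}
\item[1.] {\em (Burillo, Cleary and Stein \cite{bcs})} Every $f\in F$ is represented by a planar word of length $O(N(f))$.
\item[2.] {\em (Guba \cite{guba2})} A planar null word of length $\ell$ has area $O(\ell^2)$.
\end{itemize}
\end{thm}

\subsection{The non-skeletal definition}
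A {\em tree} is a term of the syntax
\begin{center}\fbox{$T::=x\ \mid\ (T\ot T)$}\end{center}
in which $x$ ranges over an infinite set of names, and no name is repeated. The names in $T$ are its {\em leaves}; they are ordered from left to right. The subterms of $T$ are its {\em subtrees}. A subtree has an {\em address}, the binary word that leads to it from the root, and hence a cone. Its {\em depth} is the length of its address, and its {\em ancestors} are the subtrees that properly contain it.

We also allow an empty tree $\varnothing$, with $T\ot\varnothing=\varnothing\ot T=T$; it is never counted as a subtree. For a set $A$ of leaves, $T\sm A$ is obtained by replacing these leaves with $\varnothing$ and simplifying. If $A$ is a subtree, we apply this to its set of leaves. The subtrees of $T\sm A$ are the non-empty trees $S\sm A$, where $S$ is a subtree of $T$, and the depth of $S\sm A$ is at most that of $S$.

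Two non-empty trees $T$ and $T'$ with the same leaves determine an element $[T,T']\in V$. It sends $\alpha\omega$ to $\alpha'\omega$ whenever $\alpha$ and $\alpha'$ are the addresses of the same leaf in $T$ and in $T'$. We have $[T,T'][T',T'']=[T,T'']$, and $T'$ is determined by $T$ and $[T,T']$. Substituting a tree for a leaf, in both $T$ and $T'$, does not change $[T,T']$. Every element of $V$ has this form, and $[T,T']$ belongs to $F$ exactly when $T$ and $T'$ order their leaves in the same way.

\begin{defn}
A {\em path} with $\ell$ steps is a sequence $\bT=(T_0,\dots,T_\ell)$ of non-empty trees with the same leaves. It is a {\em loop} if $T_\ell=T_0$. Its {\em pieces} are the maximal trees that are subtrees of every $T_t$; they partition the leaves. The size of a step $(T,T')$ is $N([T,T'])$, and a step of size at most $4$ is a {\em move}. An ordered pair $(x,y)$ of leaves is {\em adjacent} in a tree if $y$ comes immediately after $x$. A {\em break} of $(T,T')$ is a pair that is adjacent in $T$ but not in $T'$. \hfill$\square$
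\end{defn}

Operations on trees are applied to paths termwise, as in $\bT\sm A$ and $\bT\ot Z$.

\begin{lem}\label{basic} Let $g=[T,T']$.
\begin{itemize}
\item[1.] The step $(T,T')$ has $N(g)$ pieces, and exactly $N(g)-1$ subtrees of $T$ are not subtrees of $T'$.
\item[2.] The number $b(g)$ of breaks of $(T,T')$ depends only on $g$, and $b(g)<N(g)$.
\item[3.] Deleting the same proper subset of leaves from $T$ and $T'$ increases neither $N$ nor $b$. Applying $\partial_0$ or $\partial_1$ increases each of them by at most $1$.
\end{itemize}
\end{lem}
\begin{proof}
A subtree of $T$ is a subtree of $T'$ if and only if $g$ is rigid on its cone. The cones of the pieces are therefore the maximal cones on which $g$ is rigid. The subtrees of $T$ that are not shared with $T'$ are the ancestors of the pieces, and there are $N(g)-1$ of them. This proves (1).

No break lies inside a piece, and collapsing the pieces to leaves does not change the number of breaks. The collapsed step is determined by $g$ up to renaming. This proves (2).

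A deletion takes a common subtree to a common subtree or to $\varnothing$. It also preserves the property of a sequence of leaves of being consecutive in both trees. This gives the first half of (3). The second half amounts to adding the same leaf on one side of both trees.
\end{proof}

\begin{lem}\label{realize}
For every null word $a_1\cdots a_n$, there is a loop of moves $(T_0,\dots,T_n)$ with at most $3n+1$ leaves, such that $a_t$ represents $[T_{t-1},T_t]$.
\end{lem}
\begin{proof}
Start with a single leaf. Suppose that $T_0,\dots,T_{t-1}$ have been built, and write $a_t=[S,S']$, where $S$ has at most four leaves. By splitting leaves at most three times, in all of $T_0,\dots,T_{t-1}$ at once, we make $T_{t-1}$ a substitution instance of $S$. Let $T_t$ be the corresponding instance of $S'$. At the end, $[T_0,T_n]=1$ gives $T_n=T_0$.
\end{proof}

\section{Quantitative coherence}\label{s2}
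In Section \ref{std}, we attach words to paths. We state the theorem in Section \ref{stat}, and prove it in Sections \ref{red1} to \ref{prf}.

\subsection{Standard words and their properties}\label{std}
\begin{lem}\label{standard}
One can choose, for each $g\in V$, a word $\overline g$ representing $g$, in such a way that:
\begin{itemize}
\item[1.] $\overline 1$ is empty, $\overline a=a$ for $a\in\mathcal A$, and $\overline f$ is planar for $f\in F$;
\item[2.] if $b(g)\leq k$, then $\overline g$ has length $O_k(N(g))$ and contains $O_k(1)$ non-planar letters.
\end{itemize}
\end{lem}
\begin{proof}
On $F$, use Theorem \ref{known}(1). Otherwise, write $g=[T,T']$ with $N(g)$ leaves. Cutting the sequence of leaves of $T$ at the breaks gives $b(g)+1$ blocks, each of which is consecutive in $T'$ too. Fix a bracketing of each block. Rebracket $T$ and $T'$, keeping the order of their leaves, into trees $\widehat T$ and $\widehat T'$ that contain the bracketed blocks as subtrees. Then
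$$g=[T,\widehat T]\,[\widehat T,\widehat T']\,[\widehat T',T'].$$
The outer factors are elements of $F$ of size at most $N(g)$. The middle one has size at most $b(g)+1$, and we take a shortest word for it. Imposing the finitely many remaining values in (1) affects only the constants.
\end{proof}

We call $\overline g$ the {\em standard word} of $g$. The next lemma bounds the size and the breaks of an element that carries a few subtrees from one place to another.

\begin{lem}\label{displace}
Let $U$ and $U'$ be trees with the same leaves. Let $A_1,\dots,A_r$ be disjoint common subtrees, of depth at most $d$ in both, and let $A$ be the set of their leaves. If $U\sm A=U'\sm A$, then
$$N([U,U'])\leq 2rd+1\quad\mbox{ and }\quad b([U,U'])\leq 3r .$$
\end{lem}
\begin{proof}
Let $S$ be a subtree of $U$ that is not a subtree of $U'$. Either $S$ is an ancestor of some $A_i$, which leaves at most $rd$ possibilities, or $S$ is disjoint from $A$. In the second case, $S$ is a subtree of $U'\sm A$, so that $S=S'\sm A$ for a subtree $S'\neq S$ of $U'$. Then $S'$ has leaves both inside and outside $A$, and so it is an ancestor of some $A_i$ in $U'$. This again leaves at most $rd$ possibilities, and Lemma \ref{basic}(1) gives the first inequality.

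At most $2r$ adjacent pairs of $U$ enter or leave some $A_i$. Any other break has both its leaves outside $A$, and is adjacent in $U'\sm A$. Its leaves are thus separated in $U'$ by some $A_i$, and there are at most $r$ such pairs.
\end{proof}

\subsection{Canonical loops and the coherence theorem}\label{stat}
The word of a path $\bT=(T_0,\dots,T_\ell)$ is
$$w(\bT)=\overline{[T_0,T_1]}\cdots\overline{[T_{\ell-1},T_\ell]} .$$
It is null when $\bT$ is a loop.

\begin{thm}[Quantitative Coherence Theorem]\label{main}
If $\bT$ is a loop of $n$ moves with $m\geq2$ leaves, then $\Area(w(\bT))=O(nm\log m)$.
\end{thm}

\begin{cor}\label{dehn}
The Dehn function of $V$ satisfies $\delta_V(n)=O(n^2\log n)$.
\end{cor}
\begin{proof}
Since $\mathcal A$ is closed under inversion, a null word of length $n$ is rewritten at cost $O(n)$ to a word of the same length without inverse letters. By Lemma \ref{realize}, the latter is the word of a loop of $n$ moves with at most $3n+1$ leaves.
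\end{proof}

We measure the cost of a reduction as follows. For two paths $\bU$ and $\bU'$ with $\ell$ steps and with the same leaves, we set
$$\Str(\bU,\bU')=\Area\Big(w(\bU)\ \overline{[U_\ell,U'_\ell]}\ w(\bU')^{-1}\ \overline{[U_0,U'_0]}^{\,-1}\Big).$$
If both paths are cut at the same times, then $\Str(\bU,\bU')$ is at most the sum of its values on the parts, because the words inserted at the cuts cancel freely. If both paths are loops, then
\begin{equation}\label{annulus}
\Area(w(\bU))\leq \Str(\bU,\bU')+\Area(w(\bU')).
\end{equation}

\subsection{The first reduction: removing a few symmetries}\label{red1}
A bounded number of symmetries can only move a bounded number of blocks of leaves. We turn these blocks into subtrees, and leave the rest of the work to Guba's theorem.

\begin{prop}\label{planar}
A null word of length $\ell$ with at most $k$ non-planar letters has area $O_k(\ell^2)$.
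\end{prop}
\begin{proof}
By Theorem \ref{known}(2), we may assume that the word is not planar. After conjugation, it is $a_1u_1\cdots a_ru_r$, where $1\leq r\leq k$, the $a_i$ are letters and the $u_i$ are planar words. By Lemma \ref{realize}, there are trees with at most $3\ell+1$ leaves such that $a_i$ represents $[T_i,T'_i]$ and $u_i$ represents $[T'_i,T_{i+1}]$, the indices being taken modulo $r$.

Call a pair of leaves {\em fragile} if, for some $i$, it is adjacent in $T_i$ and its two leaves lie in different pieces of $(T_i,T'_i)$. There are at most $3k$ fragile pairs. If a pair is adjacent in $T_i$ and is not fragile, then it lies inside a piece of $(T_i,T'_i)$. It is thus adjacent in $T'_i$, and also in $T_{i+1}$, since $u_i$ is planar. Cut the sequence of leaves of $T_1$ at the fragile pairs. We obtain at most $3k+1$ blocks, and, for every $i$, each block is consecutive inside one piece of $(T_i,T'_i)$. Fix a bracketing of each block.

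For each piece $A$ of $(T_i,T'_i)$, choose a rebracketing $\widehat A$ in which its bracketed blocks are subtrees. Let $\widehat T_i$ and $\widehat T'_i$ be obtained by replacing every piece $A$ with $\widehat A$. The element $[A,\widehat A]$ is represented by a planar word of length $O(\ell)$. Let $\alpha$ and $\alpha'$ be the addresses of $A$ in $T_i$ and $T'_i$; they have length at most $3$. For each letter $f$ of that word,
$$\overline{\partial_\alpha f}\ a_i=a_i\ \overline{\partial_{\alpha'}f}$$
is a relation of bounded length. We apply these relations letter by letter and piece by piece. This rewrites $a_i$, at cost $O(\ell)$, to $v_i\,a_i\,(v'_i)^{-1}$, where $v_i$ and $v'_i$ are planar words of length $O(\ell)$ that represent $[T_i,\widehat T_i]$ and $[T'_i,\widehat T'_i]$.

Up to conjugation, our word has become
$$\prod_{i=1}^r a_i\,\big((v'_i)^{-1}u_i\,v_{i+1}\big).$$
The $i$-th bracket is a planar word of length $O(\ell)$ representing $[\widehat T'_i,\widehat T_{i+1}]$. This element has size at most $3k+1$, since all bracketed blocks are subtrees of both trees. By Theorem \ref{known}, the bracket is rewritten at cost $O_k(\ell^2)$ to a word of length $O_k(1)$. What remains is a null word of length $O_k(1)$.
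\end{proof}

Together with Lemma \ref{standard}, this gives the estimate for the cells of all later diagrams.

\begin{cor}\label{cell}
If $g_1,\dots,g_4$ have size at most $d$ and at most $k$ breaks, then any null word of the form $\overline{g_1}^{\,\pm1}\,\overline{g_2}^{\,\pm1}\,\overline{g_3}^{\,\pm1}\,\overline{g_4}^{\,\pm1}$ has area $O_k(d^2)$.
\end{cor}

\subsection{The second reduction: making the trees shallow}\label{red2}
The cost of displacing a leaf grows with its depth, which can be as large as $m-1$. We now cut the trees at certain marked subtrees, and store the fragments at logarithmic depth.

\subsubsection{The stored form of a tree}
Fix a set $X$ of $m\geq2$ names, let $\lambda=\lceil\log_2m\rceil$, and fix a tree $B$ with leaves $X$, all of depth at most $\lambda$. A tree is {\em compound} if it has at least two leaves. The {\em key} of a compound tree is the first leaf of its right factor. Distinct compound subtrees of one tree have distinct keys: the subtree with key $x$ is the smallest one that contains both $x$ and the leaf before $x$.

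Let $M$ be a set of compound trees with leaves in $X$. We call its elements {\em marked}. For a tree $S$, let $S^\bullet$ be obtained by deleting all the leaves that lie in a marked subtree of $S$. For a marked tree $P$, its {\em fragment} $P^\circ$ is obtained by deleting all the leaves that lie in a marked {\em proper} subtree of $P$. Both $S^\bullet$ and $P^\circ$ may be empty.

\begin{defn}
The {\em stored form} of a tree $T$ with leaves $X$ is
$$\mu_M(T)=T^\bullet\ot B_T .$$
Here $B_T$ is obtained from $B$ by replacing the key of each marked subtree $P$ of $T$ with $P^\circ$, and all other leaves with $\varnothing$, simultaneously. \hfill$\square$
\end{defn}

A leaf of $T$ goes to the fragment of its nearest marked ancestor, or to $T^\bullet$ if it has none. Hence $\mu_M(T)$ is a tree with leaves $X$, and $\mu_M(T)=T$ when $M$ is empty.

For a subtree $A$ of $T$, let $h_M(A,T)$ be the number of ancestors of $A$ that are met, on the way to the root, before the first marked one. If no ancestor is marked, this is the depth of $A$.

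\begin{lem}\label{depth}
If a subtree $A$ of $T$ has no marked proper subtree, then $A$ is a subtree of $\mu_M(T)$, of depth at most $h_M(A,T)+\lambda+2$.
\end{lem}
\begin{proof}
Fragments have depth at most $\lambda+1$ in $\mu_M(T)$. If $A$ is marked, it is its own fragment. Otherwise, it is a subtree, of depth at most $h_M(A,T)+1$, either of $T^\bullet$ or of the fragment of its nearest marked ancestor.
\end{proof}

For a move $(T,T')$, at most six trees are subtrees of exactly one of $T$ and $T'$. We say that the move is {\em marked} if one of them is marked.

\begin{lem}\label{steps}
Let $(T,T')$ be a move, and let $g=[\mu_M(T),\mu_M(T')]$. Then $b(g)\leq12$ and $N(g)=O(\lambda)$. If the move is not marked, then $N(g)\leq5$.
\end{lem}
\begin{proof}
Let $A_1,\dots,A_r$ be the pieces of the move, so that $r\leq4$ and each $A_i$ has depth at most $3$. The leaves of $A_i^\bullet$ all go to the same fragment, or all go to $T^\bullet$. Each non-empty $A_i^\bullet$ is therefore a subtree of $\mu_M(T)$ of depth at most $\lambda+4$, and likewise of $\mu_M(T')$. Deleting all the $A_i^\bullet$ leaves only the fragments of the marked subtrees contained in the pieces, placed in $B$ at their keys. The result is the same for $T$ and for $T'$, and Lemma \ref{displace} applies.

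If the move is not marked, then $B_T=B_{T'}$, and both $T^\bullet$ and $(T')^\bullet$ are assembled from the $A_i^\bullet$. The leaves are then covered by at most five common subtrees.
\end{proof}

\subsubsection{The second reduction}
For a path $\bT=(T_0,\dots,T_n)$ of moves with leaves $X$, and for a subtree $A$ of $T_t$, we abbreviate
\begin{equation}\label{H}
H(A,t)=\big(\lambda+h_M(A,T_t)\big)^2 .
\end{equation}

\begin{prop}\label{store}
We have $\Str(\bT,\mu_M(\bT))=O(\Sigma_1)$, where $\Sigma_1$ is the sum of $H(P,t)$ over all $0\leq t\leq n$ and all marked subtrees $P$ of $T_t$, provided that $M$ has one element. For arbitrary $M$ and for a loop $\bT$, we have
$$\Area(w(\bT))\leq\Area(w(\mu_M(\bT)))+O(\Sigma_1).$$
\end{prop}
\begin{proof}
List the marked trees as $P_1,\dots,P_q$, by non-increasing number of leaves. Let $M_s=\{P_1,\dots,P_s\}$, and write $\mu_s$ for $\mu_{M_s}$. We compare $\mu_{s-1}(T_t)$ with $\mu_s(T_t)$.

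If $P_s$ is not a subtree of $T_t$, the two trees are equal. Suppose that it is. No proper subtree of $P_s$ belongs to $M_s$, while all its ancestors that belong to $M$ belong to $M_{s-1}$. By Lemma \ref{depth}, $P_s$ is a subtree of both trees, of depth at most $h_M(P_s,T_t)+\lambda+2$. Marking $P_s$ only takes its leaves out of one fragment, or out of $T_t^\bullet$, and puts $P_s$ at its key. The two trees thus agree once $P_s$ is deleted. By Lemma \ref{displace}, the element $[\mu_{s-1}(T_t),\mu_s(T_t)]$ has at most three breaks and size $O(\lambda+h_M(P_s,T_t))$.

Now cut $\Str(\mu_{s-1}(\bT),\mu_s(\bT))$ into single steps. If $P_s$ is a subtree of neither $T_{t-1}$ nor $T_t$, the word of the $t$-th part is freely trivial. Otherwise, by Lemma \ref{steps} and Corollary \ref{cell}, its area is $O(H(P_s,t-1)+H(P_s,t))$, where a term is omitted if $P_s$ is not a subtree at that time. Summing over $t$ gives the first claim. Summing also over $s$, and using \eqref{annulus}, gives the second.
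\end{proof}

\subsection{The third reduction: removing a leaf}\label{red3}
Let $\bT$ be a path, let $P$ be a subtree of all its trees, and let $Z$ be a tree, possibly empty, whose leaves are disjoint from those of $\bT$. We think of $Z$ as the leaves that have already been removed. The cost of removing $P$ is
$$\Pru(\bT,P,Z)=\Str\big(\bT\ot Z,\ (\bT\sm P)\ot(P\ot Z)\big).$$
For $d$ steps at depth $d$, cutting into single steps would give the bound $O(d^3)$. The next proposition improves this to $O(d^2)$, which saves a logarithm in the final estimate.

\begin{prop}\label{prune}
Suppose that $\bT$ has $\ell\geq1$ steps, each of size at most $5$, and that $P$ has depth at most $d$ in $T_0$ and in $T_\ell$. Then $\Pru(\bT,P,Z)=O((\ell+d)^2)$.
\end{prop}
\begin{proof}
Each step creates at most four subtrees and destroys at most four. Therefore, at most $4\ell$ subtrees of any $T_t$ fail to be common to the whole path, and every piece has depth at most $4\ell$ at all times.

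Let $p(\ell)$ be the supremum of $\Pru(\bT,P,Z)$ over all paths with at most $\ell$ steps of size at most $5$, all $Z$, and all {\em pieces} $P$ of the path. It is finite, since Lemmas \ref{basic} and \ref{displace} bound the sizes of all the elements involved in terms of $\ell$. We first show that, for every $P$ as in the statement,
\begin{equation}\label{two}
\Pru(\bT,P,Z)\leq 2p(\ell)+O((\ell+d)^2).
\end{equation}

Let $Q$ be the piece that contains $P$. We may assume that $Q\neq P$. We take out $Q$, detach $P$ from it, and put the rest back. That is, we consider the four paths
$$\begin{array}{ll}
\bU^1=\bT\ot Z, & \bU^2=(\bT\sm Q)\ot(Q\ot Z),\\[0.15cm]
\bU^4=(\bT\sm P)\ot(P\ot Z),\qquad & \bU^3=(\bT\sm Q)\ot\big((Q\sm P)\ot(P\ot Z)\big).
\end{array}$$
\begin{itemize}
\item By definition, $\Str(\bU^1,\bU^2)\leq p(\ell)$.
\item The path $\bT\sm P$ is obtained from $\bT$ by replacing the piece $Q$ with the non-empty tree $Q\sm P$, which is thus a piece of $\bT\sm P$. Hence $\Str(\bU^4,\bU^3)\leq p(\ell)$.
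\item We claim that $\Str(\bU^2,\bU^3)=O((\ell+d)^2)$. If $T_0\sm Q$ is empty, both paths are constant and the area is $0$. Otherwise, the two paths have the same word, a product of $\ell$ standard words of elements of $\partial_0V$ of bounded size. At both ends, they are joined by $\partial_1e$, where
$$e=[\,Q\ot Z,\ (Q\sm P)\ot(P\ot Z)\,].$$
By Lemma \ref{displace}, $b(e)\leq3$ and $N(e)=O(d+1)$. Let $v$ be obtained from $\overline e$ by replacing each letter $a$ with $\overline{\partial_1a}$. It has length $O(d+1)$ and $O(1)$ non-planar letters. By Proposition \ref{planar}, $\overline{\partial_1e}$ is rewritten to $v$ at cost $O((d+1)^2)$. Since $\partial_0V$ and $\partial_1V$ commute, $v$ is moved across $w(\bU^2)$ by $O(\ell(d+1))$ relations of bounded length. The claim follows.
\end{itemize}
For $t=0$ and $t=\ell$, it remains to rewrite
$$\overline{[U^1_t,U^2_t]}\ \overline{[U^2_t,U^3_t]}\ \overline{[U^4_t,U^3_t]}^{\,-1}\quad\mbox{ to }\quad\overline{[U^1_t,U^4_t]}.$$
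These four elements displace the subtrees $Q$, $P$, $Q\sm P$ and $P$, respectively, between positions of depth at most $d+3$. By Lemma \ref{displace} and Corollary \ref{cell}, the cost is $O((d+1)^2)$. This proves \eqref{two}.

Now let $P$ be a piece of a path with at most $4\ell$ steps. Its depth never exceeds $16\ell$. Cut the path into at most four parts with at most $\ell$ steps, and apply \eqref{two} to each part. We get
$$p(4\ell)\leq 8p(\ell)+C\ell^2,$$
for a constant $C$. The numbers $\rho_j=p(4^j)/16^j$ thus satisfy $\rho_{j+1}\leq\rho_j/2+C/16$, and so are bounded. As $p$ is non-decreasing, $p(\ell)=O(\ell^2)$, and we conclude by \eqref{two}.
\end{proof}

\subsection{The proof of the quantitative coherence theorem}\label{prf}
We first bound the area in terms of an arbitrary marking, and then choose the marking at random.

\begin{proof}[Proof of Theorem \ref{main}]
Collapsing the pieces of $\bT$ to leaves does not change its word. There are at most $3n+1$ pieces, and the word is empty if there is only one. We may thus assume that $2\leq m\leq3n+1$, so that $\lambda=O(n)$.

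Let $M$ be a set of marked trees, and let $\bU=\mu_M(\bT)$. Call a time $t\in\{0,\dots,n\}$ {\em regular} if $t=n$ or $\lambda$ divides $t$. Let $\Theta$ consist of the regular times and of the two ends of every marked move. By Lemma \ref{steps}, between two successive elements of $\Theta$, the loop $\bU$ consists
\begin{itemize}
\item[a)] either of at most $\lambda$ steps of size at most $5$,
\item[b)] or of one step of size $O(\lambda)$ with at most $12$ breaks.
\end{itemize}

List the leaves as $x_1,\dots,x_m$. Set $Z_0=\varnothing$ and $Z_j=x_j\ot Z_{j-1}$, and consider the loops
$$\bU^j=(\bU\sm\{x_1,\dots,x_j\})\ot Z_j .$$
Then $\bU^0=\bU$, and $\bU^m$ is constant, so that its word is empty. Moreover,
$$\Str(\bU^{j-1},\bU^j)=\Pru(\bU\sm\{x_1,\dots,x_{j-1}\},\ x_j,\ Z_{j-1}).$$
Deleting $x_1,\dots,x_{j-1}$ preserves (a) and (b), by Lemma \ref{basic}(3). It also preserves the bound $h_M(x_j,T_t)+\lambda+2$ on the depth of $x_j$, given by Lemma \ref{depth}. Cut the strip at the times in $\Theta$. The part between two successive times $t$ and $t'$ has area $O(H(x_j,t)+H(x_j,t'))$, with $H$ as in \eqref{H}. In case (a), this is Proposition \ref{prune}. In case (b), it follows from Lemma \ref{displace} and Corollary \ref{cell}. By \eqref{annulus} and Proposition \ref{store}, we obtain
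\begin{equation}\label{total}
\Area(w(\bT))=O(\Sigma_1+\Sigma_2),\quad\mbox{ where }\quad\Sigma_2=\sum_{x\in X}\ \sum_{t\in\Theta}H(x,t).
\end{equation}

Now mark each compound tree with leaves in $X$ independently, with probability $1/\lambda$. Let $A$ be a subtree of $T_t$. If $h_M(A,T_t)\geq i\geq1$, then $A$ has at least $i$ ancestors and the first $i$ of them are unmarked. This has probability at most $(1-1/\lambda)^i$. The same bound holds conditionally on a given tree $P$ being marked, because the event is then either impossible or independent of the condition. Since
$$\sum_{i\geq1}(2i-1)(1-1/\lambda)^i\leq2\lambda^2\quad\mbox{ and }\quad(\lambda+h)^2\leq2\lambda^2+2h^2,$$
we get, for every compound tree $P$,
\begin{equation}\label{expect}
\mathbb E\big[H(A,t)\big]\leq6\lambda^2\quad\mbox{ and }\quad\mathbb E\big[\mathbf 1_{P\in M}\,H(A,t)\big]\leq6\lambda .
\end{equation}

Each $T_t$ has $m-1$ compound subtrees. Taking $A=P$ in \eqref{expect} gives
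$$\mathbb E[\Sigma_1]\leq6(n+1)m\lambda .$$
There are at most $n/\lambda+2$ regular times. Any other time $t$ belongs to $\Theta$ only if one of at most twelve trees is marked, namely those created or destroyed by the two moves next to $t$. Hence
$$\mathbb E[\Sigma_2]\leq m\big(6\lambda^2(n/\lambda+2)+72\lambda(n+1)\big).$$
Both expectations are $O(nm\lambda)$. For some $M$, we therefore have $\Sigma_1+\Sigma_2=O(nm\lambda)$, and the theorem follows from \eqref{total}.
\end{proof}

\section{Two sharp estimates}\label{s3}
We now show that Theorem \ref{main} cannot be improved for long loops, and that the length of the intermediate words of a filling can be kept linear.

\subsection{The lower bound on areas}
Let $A(n,m)$ be the largest area of the word of a loop with at most $n$ moves and at most $m$ leaves. The loops used below are commutators. Their sides are found by the usual counting argument, as in \cite{birget,stt}.

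\begin{thm}\label{lower}
There is a constant $c>0$ such that $A(n,m)\geq c\,n\min(n,m\log m)$ for all large enough $n$ and $m$. In particular, $A(n,m)$ has order exactly $nm\log m$ when $n\geq m\log m$.
\end{thm}
\begin{proof}
For a finite set $X$ of names, let $G_X$ be the graph whose vertices are the trees with leaves $X$, and whose edges are the non-trivial moves. It has at least $|X|!$ vertices, all of degree at most $|\mathcal A|$.

A family $Y=(y_x)_{x\in X}$ of distinct points of $\Can$ determines a tree with leaves $X$: split the family at the first digit on which its points do not all agree, and repeat on both halves. For $g\in V$, let $\tau_Y(g)$ be the tree of the family $(y_xg)_{x\in X}$. The points that lie in a given cone form a subtree, which is unchanged by any element that is rigid on this cone. Hence, for $a\in\mathcal A$, the vertices $\tau_Y(g)$ and $\tau_Y(ga)$ of $G_X$ are equal or adjacent.

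Suppose that each $x\in X$ is a leaf of a tree $T$, and that $y_x$ lies in its cone. Then $\tau_Y([T,T'])$ is obtained from $T'$ by deleting the leaves outside $X$. In particular, when $T$ has no other leaves, $\tau_Y$ is surjective, and so $G_X$ is connected.

Take disjoint sets $X$ and $X'$ of $k=\lfloor m/2\rfloor$ names. For any $L$ with $|\mathcal A|^L<k!$, a ball of radius $L-1$ does not exhaust $G_X$. There are thus geodesics $S_0,\dots,S_L$ in $G_X$ and $S'_0,\dots,S'_L$ in $G_{X'}$. Consider the loop of the trees $S_i\ot S'_j$, where $(i,j)$ runs once around the boundary of the square $[0,L]^2$. Each step has at most five pieces. By the connectedness of the graphs on at most five names, it can be replaced with a bounded number of moves. We get a loop of at most $\kappa L$ moves, for a constant $\kappa$. Let $u$ be its word.

Choose families $Y$ and $Y'$ in the cones of the leaves $X$ and $X'$ of $S_0\ot S'_0$, and define $\Phi:V\to\mathbb R^2$ by
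$$\Phi(g)=\big(\operatorname{dist}(S_0,\tau_Y(g)),\ \operatorname{dist}(S'_0,\tau_{Y'}(g))\big).$$
Multiplying $g$ on the right by a letter changes each coordinate by at most $1$. For a null word $v$, let $I(v)$ be the signed area enclosed by the polygon through the images under $\Phi$ of its prefixes. The function $I$ is invariant under free reduction, additive on products of null words, and bounded on conjugates of relators. Hence $|I(v)|=O(\Area(v))$.

We have $\Phi([S_0\ot S'_0,S_i\ot S'_j])=(i,j)$. The polygon of $u$ is thus the boundary of the square, with each unit segment replaced by a path of bounded length that has the same ends. It follows that $|I(u)|\geq L^2-O(L)$. For large $L$, this gives $\Area(u^q)\geq c'qL^2$ for all $q\geq1$, with $c'>0$ constant. It remains to take the largest $L\leq n/\kappa$ such that $|\mathcal A|^L<k!$, and $q=\lfloor n/(\kappa L)\rfloor$.
\end{proof}

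\subsection{The filling length}
A null word can be reduced to the empty word by applications of relators, free reductions and free expansions. Its {\em filling length} is the least $L$ for which this can be done through words of length at most $L$. By the results of Papasoglu \cite{pap} and Riley \cite{riley}, in a group with quadratic Dehn function, null words of length $\ell$ have filling length $O(\ell)$. This applies to $F$. We show that $V$ has the same property.

\begin{thm}\label{fl}
In $V$, null words of length $n$ have filling length $O(n)$.
\end{thm}
\begin{proof}
In the proof of Proposition \ref{planar}, all words and all conjugators have length $O_k(\ell)$, and all relations are either planar or of length $O_k(1)$. Hence the words of Corollary \ref{cell} have filling length $O_k(d)$.

As in Corollary \ref{dehn}, it is enough to treat the word of a loop $\bT$ of $n$ moves with $m\leq3n+1$ leaves. List the leaves of $T_0$ from right to left as $x_1,\dots,x_m$, define $Z_j$ as in Section \ref{prf}, and set
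$$\bT^j=(\bT\sm\{x_1,\dots,x_j\})\ot Z_j,\qquad c_j=[T_0,T^j_0],\qquad w_j=\overline{c_j}\ w(\bT^j)\ \overline{c_j}^{\,-1}.$$
The steps of $\bT^j$ have size at most $5$, and $c_j$ is an element of $F$ of size at most $m$. Thus $w_j$ has length $O(n)$. The word $w_0$ is $w(\bT)$, and $w_m$ is freely trivial.

To pass from $w_{j-1}$ to $w_j$, let $s_t$ be the standard word of $[T^{j-1}_t,T^j_t]$. This element has size at most $m$ and, by Lemma \ref{displace}, at most three breaks. Insert $s_ns_n^{-1}$ after $w(\bT^{j-1})$, and move $s_n$ to the left, one step at a time. Since $s_n=s_0$, this turns $w(\bT^{j-1})$ into $s_0\,w(\bT^j)\,s_0^{-1}$. Then rewrite $\overline{c_{j-1}}\,s_0$ to $\overline{c_j}$ at both ends. Each of these rewritings is an instance of Corollary \ref{cell} with $k=4$ and $d=m$, and takes place inside a word of length $O(n)$.
\end{proof}

\section*{Conclusion and further study}
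The table below collects the orders of growth obtained for $V$.
\begin{center}
{\small\begin{tabular}{rccc}
\toprule
 & \textsc{Lower bound} & \textsc{Upper bound} & \textsc{Proof}\\
\midrule
Dehn function & $n^2$ & $n^2\log n$ & Corollary \ref{dehn}, Theorem \ref{lower}\\[0.1cm]
$A(n,m)$, for $n\geq m\log m$ & $nm\log m$ & $nm\log m$ & Theorems \ref{main} and \ref{lower}\\[0.1cm]
Filling length & $n$ & $n$ & Theorem \ref{fl}\\
\bottomrule
\end{tabular}}
\end{center}

It remains to decide whether $\delta_V$ is quadratic. By Theorem \ref{main}, loops with $O(n/\log n)$ leaves satisfy a quadratic inequality, so the question concerns only loops in which the number of moves per leaf is $o(\log n)$. It would also be interesting to adapt the three reductions to the Higman--Thompson groups of higher arity, where a single leaf cannot be deleted, and to the braided version of $V$.

\end{document}
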